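\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}

\title{\bfseries A Simple Approximation Algorithm for\\ Nash Social Welfare with XOS Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among $n$ agents with XOS valuations, where the aim is to maximize the Nash social welfare ($\NSW$), the geometric mean of the agents' values. Barman, Krishna, Kulkarni, and Narang showed that demand and XOS oracles allow a randomized polynomial-time $O(n^{53/54})$-approximation. Constant factors have since been obtained.

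We give a short, self-contained proof of their result in a stronger form: a deterministic polynomial-time algorithm with approximation ratio $10$. Between two matchings, the algorithm repeats a single move, in which one agent doubles her value by taking goods whose loss costs the others less than half of the product of their values. The analysis consists of three short lemmas and the AM--GM inequality. It uses no relaxation, rounding, or concentration bound.
\end{abstract}

\section{Introduction}

A division of goods can be judged by the total value it creates or by the value of its worst-off agent, and these two criteria often disagree. The Nash social welfare ($\NSW$), the geometric mean of the agents' values, lies between them. It does not depend on the units in which each agent reports value, and it has well-known axiomatic justifications~\cite{Mou03}. With indivisible goods it is hard to maximize exactly, so one asks how well it can be approximated for each class of valuations.

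This paper concerns XOS valuations, which are pointwise maxima of additive functions. They include all monotone submodular valuations, and they are subadditive.

\paragraph{Computational results for $\NSW$ maximization.}
Constant factors are known for additive valuations~\cite{CG15,BKV18} and, with value queries, for submodular ones~\cite{LV21,GHLVV26}. For XOS and subadditive valuations, value queries give an $O(n)$-approximation, where $n$ is the number of agents~\cite{BBKS20,CGM21}. Any ratio $n^{1-\varepsilon}$ requires exponentially many value queries~\cite{BBKS20}.

Barman, Krishna, Kulkarni, and Narang~\cite{BKKN24} passed this barrier by using demand and XOS oracles. Their algorithm runs in polynomial time and, with high probability, returns an $O(n^{53/54})$-approximation. It combines repeated matchings, a random split of the goods, a moving-knife procedure, and welfare maximization under capped valuations. The proof treats several classes of agents separately.

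Dobzinski, Li, Rubinstein, and Vondr\'ak~\cite{DLRV24} then obtained a constant factor (about $375{,}000$) for all subadditive valuations, using only demand queries. They solve a configuration-type relaxation, split the sets in its support, round it in stages, and apply a concentration inequality. For XOS valuations their rounding subroutine is easier, but the same stages remain. The recent algorithm of Chen, Feng, Hu, Li, and Zhang~\cite{CFHLZ26} for weighted $\NSW$ also gives a constant factor when the weights are equal. It too rounds a configuration LP.

Chen et al.\ further report an $O(1)$-approximation for XOS valuations, with demand and XOS queries, due to Kulkarni, Murhekar, Rivkin, and Khuller~\cite{KMRK27}. We know that work only through this report. We therefore cannot compare its proof with ours or rule out an overlap in technique.

\subsection{Our Results and Techniques}

We prove the main result of~\cite{BKKN24} in the same oracle model, with a better ratio and without randomness.

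\medskip
\noindent\textbf{Main Result:} For XOS valuations given by demand and XOS oracles, a deterministic polynomial-time algorithm finds an allocation whose Nash social welfare is at least $1/10$ of the optimum.
\medskip

The algorithm differs from the one in~\cite{BKKN24}, and we use none of the lemmas there. The only outside result we need is that maximum-weight bipartite matchings can be found in polynomial time.

The proof rests on one observation. Price each allocated good at the \emph{fraction} of its owner's value that it supplies, as reported by the XOS oracle. The prices then add up to at most $n$. Moreover, since $\prod_i(1-x_i)\ge 1-\sum_i x_i$, removing a set of price $x$ leaves at least a $1-x$ fraction of the \emph{product} of the owners' values. So the product grows whenever an agent doubles her value by taking a set of price below $1/2$. One demand query per agent either finds such a move or shows that no set is worth much more to her, relative to her current value, than its price. We can thus run local search on the product itself. This takes the place of the random split, moving knife, and capped welfare in~\cite{BKKN24}, and of the relaxation and rounding in~\cite{DLRV24,CFHLZ26}.

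\subsection{Additional Related Work}

The closest precursor is the algorithm of Garg, Husi\'c, Li, V\'egh, and Vondr\'ak~\cite{GHLVV26} for submodular valuations, which builds on~\cite{GKK20,GHV21}. From it we take the outline (match, search locally, rematch), the device of crediting each agent with her favorite unmatched good, and the comparison with the optimum through prices of total at most $n$. Lemma~\ref{lem:rematch} is a form of their rematching lemma, and its alternating-path proof is theirs. Their local search moves one good at a time, and its analysis depends on submodularity.

Combining XOS prices with demand queries goes back to Dobzinski, Nisan, and Schapira~\cite{DNS10}. Handing an agent just enough of a demanded set is a step in the capped-welfare procedures of Ghodsi et al.~\cite{GHSSY22} and of~\cite{BKKN24}. For binary XOS valuations, Barman and Verma~\cite{BV21} raise the Nash social welfare by doubling one agent's value at the expense of richer agents. Our contribution is to combine these ideas in a move that works directly on the product for all XOS valuations (Lemma~\ref{lem:progress}).

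\section{Notation and Preliminaries}\label{sec:prelim}

An instance $\langle [n],[m],\{v_i\}_{i\in[n]}\rangle$ has $n$ agents and $m$ goods. Each valuation $v_i\colon 2^{[m]}\to\mathbb{R}_+$ is monotone, has $v_i(\emptyset)=0$, and is XOS: there is a family $\mathcal{F}_i$ of additive functions with $v_i(S)=\max_{f\in\mathcal{F}_i}f(S)$ for all $S$. In particular, $v_i$ is subadditive, that is, $v_i(S\cup T)\le v_i(S)+v_i(T)$. We write $v_i(g)$ for $v_i(\{g\})$, $S+g$ for $S\cup\{g\}$, and $p(S)$ for $\sum_{g\in S}p_g$.

Given a set $S$, the \emph{XOS oracle} returns some $f\in\mathcal{F}_i$ with $f(S)=v_i(S)$. It therefore also answers value queries. The function $f$ is nonnegative on the goods of $S$, because $f(S\setminus\{g\})\le v_i(S\setminus\{g\})\le f(S)$. Given nonnegative prices $q$, the \emph{demand oracle} returns a set $D$ maximizing $v_i(D)-q(D)$. To maximize over the subsets of a given set $G$ only, we price every good outside $G$ at $v_i([m])+1$.

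An allocation $\Q=(Q_1,\dots,Q_n)$ is a partition of the goods, and $\NSW(\Q)\coloneqq\left(\prod_i v_i(Q_i)\right)^{1/n}$. We fix an allocation $\N=(N_1,\dots,N_n)$ that maximizes $\NSW$. A \emph{matching} is an injective map from agents to goods. A matching that maximizes a product of edge values can be found in polynomial time, by running the Hungarian method on the edges of positive value with products in place of sums.

If $\NSW(\N)>0$, then by subadditivity each $N_i$ contains a good of positive value to $i$. Hence, if no matching gives every agent positive value, the optimum is zero and any allocation will do. From now on we assume that such a matching exists.

\section{Algorithm and Technical Overview}\label{sec:overview}

\begin{algorithm}[ht]
\caption{A $10$-approximation for Nash social welfare under XOS valuations}\label{alg:main}
\textbf{Input:} Instance $\langle [n],[m],\{v_i\}_{i\in[n]}\rangle$ with demand and XOS oracles\\
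\textbf{Output:} Allocation $\Q=(Q_1,\dots,Q_n)$
\begin{algorithmic}[1]
\STATE Find a matching $\tau\colon[n]\to[m]$ maximizing $\prod_i v_i(\tau(i))$. Set $M=\tau([n])$ and $G=[m]\setminus M$. \label{step:tau}
\STATE For each agent $i$, set $X_i=\emptyset$ and $\ell_i=\max_{g\in G}v_i(g)$ (with $\ell_i=0$ if $G=\emptyset$). \label{step:init}
\REPEAT
  \STATE For each $i$, set $u_i=\max\{\ell_i,\,v_i(X_i)\}$ and obtain $f_i\in\mathcal{F}_i$ with $f_i(X_i)=v_i(X_i)$.
  \STATE Set $p_g=f_i(g)/u_i$ for each $i$ and each $g\in X_i$. Set $p_g=0$ for the other goods of $G$. \label{step:price}
  \STATE For each $i$, find a set $D_i\subseteq G$ maximizing $v_i(D_i)-7u_i\,p(D_i)$. \label{step:demand}
  \IF{some agent $a$ has $v_a(D_a)>2u_a$} \label{step:if}
    \STATE Starting from $S=\emptyset$, add goods of $D_a$ to $S$ one at a time until $v_a(S)>2u_a$. \label{step:prefix}
    \STATE Set $X_a\gets S$, and set $X_i\gets X_i\setminus S$ for all $i\ne a$. \label{step:move}
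  \ENDIF
\UNTIL{the condition in Step~\ref{step:if} fails} \label{step:until}
\STATE Find a matching $\mu\colon[n]\to M$ maximizing $\prod_i v_i(X_i+\mu(i))$. \label{step:mu}
\RETURN the bundles $Q_i=X_i+\mu(i)$, with any leftover goods added arbitrarily.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} has three phases.

\paragraph{Phase I (Step~\ref{step:tau}).} An optimal matching selects a set $M$ of $n$ goods, which are held in reserve.

\paragraph{Phase II (Steps~\ref{step:init} to~\ref{step:until}).} Local search builds disjoint bundles $X_i$ from the remaining goods $G$. Agent $i$ is credited with $u_i$, the larger of $v_i(X_i)$ and the value $\ell_i$ of her favorite good in $G$. Thus no single good of $G$ is worth more than $u_i$ to her, which lets her double $u_i$ without overshooting by much.

\paragraph{Phase III (Step~\ref{step:mu}).} The reserved goods are matched again, now on top of the bundles $X_i$. The credits $\ell_i$ were fictitious, since many agents may share a favorite good. The optimality of $\tau$ ensures that the reserve can pay for them.

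\medskip
Section~\ref{sec:phases} analyzes Phases I and II. Section~\ref{sec:analysis} analyzes Phase III and completes the proof of the following theorem.

\begin{restatable}[Main Result]{theorem}{mainthm}\label{thm:main}
Given demand and XOS oracles for monotone XOS valuations $v_1,\dots,v_n$, Algorithm~\ref{alg:main} runs in deterministic polynomial time and returns an allocation $\Q$ with $\NSW(\Q)\ge\frac1{10}\NSW(\N)$. In particular, it is an $O(n^{53/54})$-approximation algorithm.
\end{restatable}

\section{Phases of Algorithm~\ref{alg:main}}\label{sec:phases}

\subsection{Phase I: Reserving Goods via One Matching}

The first lemma says that $M$ can serve any group of agents as well as single goods from anywhere could, even if goods outside $M$ may be reused.

\begin{lemma}[cf.~\cite{GHLVV26}]\label{lem:rematch}
Let $A\subseteq[n]$, and let $\sigma\colon A\to[m]$ be a map that assigns no good of $M$ to two agents. Then there is a matching $\rho\colon A\to M$ with $\prod_{i\in A}v_i(\rho(i))\ge\prod_{i\in A}v_i(\sigma(i))$.
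\end{lemma}

\begin{proof}
We use induction on the number of agents that $\sigma$ maps outside $M$. If there are none, take $\rho=\sigma$. Otherwise choose $i_1\in A$ with $\sigma(i_1)\notin M$. As long as $\tau(i_t)\in\sigma(A)$, let $i_{t+1}$ be the unique agent with $\sigma(i_{t+1})=\tau(i_t)$. No agent repeats, because $\sigma(i_1)\notin M$ and $\tau$ is injective. So the sequence ends at an agent $i_k$ with $\tau(i_k)\notin\sigma(A)$. Let $P=\{i_1,\dots,i_k\}$.

Under $\sigma$, the agents of $P$ hold $\tau(i_1),\dots,\tau(i_{k-1})$ and one good outside $M$. Hence replacing $\tau$ by $\sigma$ on $P$ gives a matching. Since $\tau$ is optimal and its product is positive,
\[
\prod_{i\in P}v_i(\sigma(i))\le\prod_{i\in P}v_i(\tau(i)).
\]
Now replace $\sigma$ by $\tau$ on $P$. The product of $\sigma$ does not decrease. The only good newly used is $\tau(i_k)$, so still no good of $M$ is assigned twice. One fewer agent is mapped outside $M$, and the induction hypothesis applies.
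\end{proof}

\subsection{Phase II: Local Search with Relative Prices}

An agent with $\ell_i=0$ has $v_i(G)=0$ by subadditivity. She is never chosen in Step~\ref{step:if} and keeps $X_i=\emptyset$, so Step~\ref{step:price} never divides by zero. We measure progress on the other agents by
\[
\Phi\coloneqq\prod_{i\,:\,\ell_i>0}\frac{u_i}{\ell_i}.
\]

\begin{lemma}\label{lem:progress}
Each execution of Step~\ref{step:move} multiplies $\Phi$ by at least $8/7$. Consequently, this step is executed $O(n\log m)$ times.
\end{lemma}

\begin{proof}
We first show that $S$ is cheap. Before its last good was added, $S$ was worth at most $2u_a$ to agent $a$, and that good is worth at most $\ell_a\le u_a$. Hence $v_a(S)\le 3u_a$. Comparing $D_a$ with $D_a\setminus S$ in Step~\ref{step:demand}, and using subadditivity, we get
\[
7u_a\,p(S)\le v_a(D_a)-v_a(D_a\setminus S)\le v_a(S)\le 3u_a .
\]
Since $u_a\ge \ell_a>0$, this gives $p(S)\le 3/7$.

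Let $u_i'$ be the value of $u_i$ after the move, so that $u_a'>2u_a$. For $i\ne a$, put $x_i=p(X_i\cap S)$. We claim that $u_i'\ge(1-x_i)u_i$. If $u_i=\ell_i$, this holds because $u_i'\ge\ell_i$. Otherwise $u_i=f_i(X_i)$, and
\[
u_i'\ge v_i(X_i\setminus S)\ge f_i(X_i)-f_i(X_i\cap S)=(1-x_i)u_i .
\]
The $x_i$ are nonnegative and sum to at most $p(S)\le 3/7$. Therefore $\Phi$ is multiplied by at least
\[
2\prod_{i\ne a}(1-x_i)\ \ge\ 2\Bigl(1-\sum_{i\ne a}x_i\Bigr)\ \ge\ \frac87 .
\]
Finally, subadditivity gives $\ell_i\le u_i\le m\ell_i$, so $1\le\Phi\le m^n$ throughout.
\end{proof}

When no move remains, the prices bound what any agent could obtain from $G$.

\begin{lemma}\label{lem:prices}
At the end of Phase II, we have $p(G)\le n$, and $v_i(T)\le\bigl(2+7p(T)\bigr)u_i$ for every agent $i$ and every $T\subseteq G$.
\end{lemma}

\begin{proof}
Each nonempty bundle has price $p(X_i)=v_i(X_i)/u_i\le1$, and all other goods have price zero. The choice of $D_i$ and the stopping condition give $v_i(T)-7u_i\,p(T)\le v_i(D_i)-7u_i\,p(D_i)\le 2u_i$.
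\end{proof}

\section{Approximation Guarantee for Nash Social Welfare}\label{sec:analysis}

In this section, $X_i$, $u_i$, and $p$ have their values from the end of Phase II.

\mainthm*

\begin{proof}
The algorithm computes two matchings and, by Lemma~\ref{lem:progress}, runs $O(n\log m)$ iterations. Each iteration makes $n$ demand queries and $O(n+m)$ XOS queries. Prices are computed afresh from the oracle answers in each iteration, so their bit lengths do not accumulate. The running time is therefore polynomial.

For each agent $i$, let $\sigma(i)$ be her most valuable good in $N_i\cup G$, and define
\[
w_i\coloneqq\max\{v_i(X_i),\,v_i(\sigma(i))\}.
\]
We compare both $\N$ and $\Q$ with these numbers.

\medskip
\noindent\emph{Upper bound for $\N$.} The choice of $\sigma(i)$ gives $w_i\ge u_i$, and $w_i\ge v_i(g)$ for all $g\in N_i$. By subadditivity and Lemma~\ref{lem:prices},
\[
v_i(N_i)\le v_i(N_i\cap G)+\sum_{g\in N_i\cap M}v_i(g)\le c_i\,w_i,
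\qquad\text{where } c_i\coloneqq 2+7p(N_i\cap G)+|N_i\cap M| .
\]
The sets $N_i$ are disjoint, so $\sum_i c_i\le 2n+7n+n=10n$. The AM--GM inequality now yields
\begin{equation}\label{eq:upper}
\prod_i v_i(N_i)\le 10^n\prod_i w_i .
\end{equation}

\noindent\emph{Lower bound for $\Q$.} If $\sigma(i)\in M$, then $\sigma(i)\in N_i$. Hence $\sigma$ assigns no good of $M$ to two agents. Apply Lemma~\ref{lem:rematch} to $\sigma$ on the set $A=\{i: v_i(\sigma(i))>v_i(X_i)\}$. Since $|M|=n$, the resulting matching extends to a matching $\rho\colon[n]\to M$. By the optimality of $\mu$ and monotonicity,
\begin{equation}\label{eq:lower}
\prod_i v_i(Q_i)\ \ge\ \prod_i v_i(X_i+\rho(i))\ \ge\ \prod_{i\in A}v_i(\rho(i))\prod_{i\notin A}v_i(X_i)\ \ge\ \prod_i w_i .
\end{equation}
Combining \eqref{eq:upper} and \eqref{eq:lower} and taking $n$th roots gives $\NSW(\Q)\ge\frac1{10}\NSW(\N)$.
\end{proof}

\section{Conclusion and Future Work}

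Two matchings and one local move suffice to approximate the Nash social welfare under XOS valuations within a factor of $10$. We chose the constants for readability. With $6+\varepsilon$ in place of $7$ in Step~\ref{step:demand}, for $0<\varepsilon\le1$, the same proof gives the ratio $9+\varepsilon$ after $O(\varepsilon^{-1}n\log m)$ iterations. No constant ratio below $e/(e-1)$ is achievable with polynomially many queries~\cite{BKKN24}, and the best possible constant remains to be determined.

Apart from subadditivity, the XOS structure is used only to price the bundles $X_i$. It would be interesting to know whether a similar local search gives a constant factor for subadditive valuations with demand queries alone.

\end{document}
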